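\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\K}{\mathbf{K3}}
\newcommand{\Kb}{\overline{\mathbf{K3}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def \x {\times}

\begin{document}

\title[Broken genera of standard and exotic $4$-manifolds]{A short calculation of broken genera of \\ standard and exotic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The broken genus of a closed oriented $4$-manifold is the least genus of a simplified broken Lefschetz fibration on it. We give short proofs of Baykur's calculation of this invariant for standard simply-connected $4$-manifolds, and of his theorem that the version for pairs is unbounded on exotic K3 surfaces. The proofs use neither Kirby diagrams nor normal forms for the monodromy of broken fibrations.
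\end{abstract}

\maketitle

\section{Introduction}

A broken Lefschetz fibration is a map from a $4$-manifold to a surface whose singularities are Lefschetz points and circles of indefinite folds. These maps were introduced by Auroux, Donaldson and Katzarkov \cite{ADK}, and have since been studied through handlebodies and through singularity theory \cite{B1, L, W, BS}. The \emph{simplified} ones (SBLFs) are maps to $S^2$ with at most one fold circle, across which the fiber genus drops from $g$ to $g-1$. On a closed oriented $4$-manifold $X$, every class $\alpha\in H_2(X;\Z)$ of square zero is the fiber class of an SBLF \cite{W, BS}. Baykur \cite{B} defined the \emph{broken genus} $g(X,\alpha)$ to be the least $g$ that occurs, and $g(X)$ to be the minimum over all such $\alpha$.

The purpose of this article is to give simpler proofs of two theorems of \cite{B}, at full strength. The first \cite[Theorem 18]{B} calculates $g(X)$ for the standard simply-connected building blocks. The second \cite[Theorem 23]{B} shows that $g(X,\alpha)$ is unbounded within one homeomorphism class of pairs.

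The original proof of the first theorem gets its upper bounds from a connected sum theorem for fibrations, an induction on anti-blow-ups and fold merges, and a general estimate for orientation reversal. Its lower bounds are two theorems of Hayano \cite{H1, H2}, which rest on a normal form for genus one monodromies. Later, Behrens \cite{Be} obtained the genus one fibrations on the indefinite connected sums from a calculus of surface diagrams, and Hayano \cite{H3} completed the genus one classification begun in \cite{BK, H1}. None of these results is used here. The main simplification is that both lower bounds follow from one short observation: on a simply-connected $4$-manifold with $b^+>0$, the sphere fiber of a genus one SBLF with folds is homologically essential. Neither $\# m\CP$ nor $\Kb$ contains such a sphere.

The article is organized as follows. Section~\ref{Preliminaries} states the general results that we quote. Section~\ref{Bounds} proves the observation above and gives three direct constructions of fibrations, by wrinkling, by circle actions and by base change. Section~\ref{Exotic} deduces the two theorems (Theorems~\ref{standard} and~\ref{exotic}); for the second, no fibration has to be constructed. We close with a question in Section~\ref{Questions}.

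\section{Preliminaries and background} \label{Preliminaries}

Manifolds and maps are smooth, and $X$ always denotes a closed connected oriented $4$-manifold. A critical point of $f\colon X\to S^2$ is a \emph{Lefschetz point}, a \emph{fold} or a \emph{cusp} if $f$ has, respectively, the local form
\[
(z,w)\mapsto zw, \qquad (t,x,y,z)\mapsto (t,\,y^2+z^2-x^2), \qquad (t,x,y,z)\mapsto (t,\,x^3-3tx+y^2-z^2).
\]
A Lefschetz point is \emph{positive} or \emph{negative} according to whether the complex chart $(z,w)$ preserves or reverses the orientation of $X$. The orientation of the base plays no role, since we can conjugate $z$, $w$ and $zw$ simultaneously. Folds and cusps have no sign; they form the \emph{round locus}, whose image is the \emph{round image}. As usual, we arrange that distinct Lefschetz points lie on distinct fibers.

An \emph{achiral Lefschetz fibration} is a map onto $S^2$ with connected fibers and only Lefschetz points, of either sign. Its vanishing cycles may be null-homotopic. An \emph{SBLF of genus $g$} is a map onto $S^2$ with connected fibers, whose singularities are positive Lefschetz points with homotopically non-trivial vanishing cycles, and at most one circle of folds. Without folds, the regular fiber has genus $g$. Otherwise the fold circle is mapped injectively and splits $S^2$ into two disks. The regular fibers have genus $g$ over one of them (the \emph{higher side}, which contains all Lefschetz critical values) and genus $g-1$ over the other (the \emph{lower side}).

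\smallskip
\noindent\textbf{Handles.} Consider an SBLF with folds, with $k$ Lefschetz points and higher side fiber $\Sigma$. The complement of an open tubular neighborhood of a lower side fiber is obtained from $\Sigma\x D^2$ by attaching $k+1$ two-handles and then one $3$-handle \cite{B1}. The $2$-handles are attached in distinct fibers of $\Sigma\x\partial D^2$, along the Lefschetz vanishing cycles $a_1,\dots,a_k$ with framing $-1$, and along the non-separating vanishing cycle $c$ of the fold with framing $0$. Framings are measured against the fiber.

\smallskip
\noindent\textbf{Local moves.} We use four homotopies of maps on a fixed $X$, taken from \cite{L}; see also \cite[Section 3]{BS}. Recall that the image of a cusp points into the region of lower genus.
\begin{itemize}
\item \emph{Birth.} In a small ball around a regular point, one can create a circle of folds with two cusps, with embedded image. The model is $(t,x^3+3(t^2-s)x+y^2-z^2)$ as $s$ becomes positive. Over the center of the new circle, the fiber acquires a trivial handle inside the $3$-ball $t=0$.
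\item \emph{Wrinkling.} A Lefschetz point of either sign can be replaced by a circle of folds with three cusps, mapped injectively onto the boundary of a small triangle. If the fibers outside the triangle are connected of genus $g$, those inside are connected of genus $g+1$.
\item \emph{Cusp merge.} Suppose that two cusps point at each other along an embedded arc of regular values with connected fibers. Then both can be removed. The round image changes by a band move along the arc, and the band joins the region of higher genus.
\item \emph{Unsinking.} A cusp can be replaced by a smooth fold arc and a positive Lefschetz point on its higher side. The two vanishing cycles meet transversally once, so the Lefschetz one is non-separating.
\end{itemize}
In particular, suppose that the singular set of a map is one circle of folds and cusps, mapped injectively, and that the regular fibers are connected of genera $g$ and $g-1$. Then unsinking all cusps gives an SBLF of genus $g$.

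\smallskip
\noindent\textbf{Elliptic fibrations.} By the classical theorem of Kas and Moishezon \cite[Section 8.1]{GS}, a simply-connected $X$ with a genus one SBLF without folds is an elliptic surface $E(n)$, $n\ge1$. Its signature is then $-8n<0$. The surface $\K=E(2)$ has such a fibration, with $24$ Lefschetz points.

\smallskip
\noindent\textbf{The adjunction inequality.} Let $X$ be simply-connected with $b^+>1$, and let $\kappa$ be a Seiberg--Witten basic class. If $F\subset X$ is a connected oriented embedded surface of genus $h\ge 0$ with $[F]\neq0$ and $[F]^2=0$, then
\begin{equation}\label{adj}
|\kappa\cdot[F]|\le 2h-2 .
\end{equation}
In particular $F$ is not a sphere. See \cite{KM} for $h\ge1$ and \cite{FS1} for $h=0$, or \cite[Section 2.4]{GS}. This applies to $\K$, whose only basic class is $0$.

\smallskip
\noindent\textbf{Knot surgery.} Let $P(t)$ be a symmetric integral Laurent polynomial with $P(1)=1$. Fintushel and Stern \cite[Theorem 1.1 and Corollaries 1.2--1.4]{FS2} construct a manifold $X_P$ homeomorphic to $\K$ with Seiberg--Witten invariant $P(\exp 2\tau)$. Here $\tau$ is the class of an elliptic fiber that survives the surgery, and is primitive of square zero. If $P$ is monic, $X_P$ can be taken symplectic. If not, $X_P$ is not symplectic with either orientation.

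\section{Bounds for the broken genus} \label{Bounds}

We begin with the source of the lower bounds.

\begin{prop} \label{sphere}
Let $X$ be simply-connected with $b^+(X)>0$. If $X$ has a genus one SBLF with folds, then a lower side fiber $S$ is an embedded sphere with $[S]^2=0$ and $[S]\neq0$.
\end{prop}

\begin{proof}
Only $[S]\ne0$ needs proof. Let $V$ be the complement of an open tubular neighborhood of $S$, built from $T^2\x D^2$ with handles along $a_1,\dots,a_k,c$ as above. Counting handles shows that $X$ has Euler characteristic $k+2$, so $b_2(X)=k$.

Suppose that every $a_i$ is isotopic to $c$, which includes the case $k=0$. Take the $a_i$ to be disjoint parallel copies of $c$. Let $\gamma_i\subset D^2$ be the chord joining the points over which the handles of $a_i$ and $c$ are attached. Cap off the annulus $a_i\x\gamma_i$ at one end with the core of the handle of $a_i$, and at the other with a parallel copy of the core of the handle of $c$. Since the latter handle has framing $0$, this gives $k$ disjoint spheres, each of square $-1+0=-1$. As $b_2(X)=k$, we get $b^+(X)=0$, a contradiction.

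So some $a_i$ is not isotopic to $c$. Two non-isotopic essential simple closed curves on a torus are linearly independent in homology. Hence
\[
H_1(V;\Z)=H_1(T^2;\Z)/\langle a_1,\dots,a_k,c\rangle
\]
is finite. For some $n>0$, therefore, $n$ meridians of $S$ bound a $2$-chain in $V$. Capping it off with $n$ normal disks gives a $2$-cycle whose intersection number with $S$ is $\pm n\neq 0$.
\end{proof}

\begin{rk} \rm
The $(-1)$-spheres in this proof are those of the isotropic blow-up of \cite{ADK}; one of them is used in \cite[Remark 14]{B} to treat $\CP$. Detecting the fiber class through its complement is a standard device; compare \cite[Section 5]{H2}.
\end{rk}

We turn to upper bounds. The next lemma is not new: the argument appears in \cite{Be, BH}, and as a step in \cite[Lemma 12]{B}, which follows Williams \cite{W}. What saves work is that null-homotopic vanishing cycles are allowed, so that the lemma handles connected sums with $\CP$ and $\CPb$ by itself.

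\begin{lem} \label{achiral}
Let $X$ have a genus $g$ achiral Lefschetz fibration with $k$ critical points, and let $a,b\ge0$ satisfy $k+a+b\ge1$. Then $X\# a\CP\# b\CPb$ has an SBLF of genus $g+1$.
\end{lem}

\begin{proof}
Near a regular point, choose a chart in which the fibration is $(z,w)\mapsto z$, and blow up the origin. The composite with the blow-down map has one new critical point, modeled on $(u,v)\mapsto uv$. This adds a $\CPb$ summand if the chart preserves orientation, and a $\CP$ summand if it reverses orientation. So we may assume that $a=b=0$ and $k\geq 1$.

Wrinkle all the critical points. The round image now bounds $k$ disjoint disks, each with three outward pointing cusps, and the fibers have genus $g+1$ inside the disks and $g$ outside. The outside region is connected and has connected fibers. We can thus merge two cusps on different disks, which joins these into one disk with at least four cusps. Repeat until one disk is left, and unsink the remaining cusps.
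\end{proof}

The second construction extends Matsumoto's fibration on $S^4$ \cite{M}, which is the composite of the Hopf map with its suspension. Let the circle act on $X$, freely away from the fixed points. Near an isolated fixed point the action is $(\lambda z,\lambda^{-1}w)$, and near a point of a fixed surface it is $(p,\lambda u)$, with $(p,u)\in\R^2\x\C$. The orbit map $\pi\colon X\to N$ is, respectively,
\[
(zw,\,|z|^2-|w|^2)\in\C\x\R, \qquad (p,\,|u|^2)\in\R^2\x[0,\infty).
\]
These charts make the orbit space $N$ a smooth $3$-manifold, whose boundary is the image of the fixed surfaces. Call an isolated fixed point \emph{positive} if the chart $(z,w)$ can be chosen to preserve orientation.

\begin{lem} \label{circle}
If $N\cong S^3$, then $X$ has a genus one achiral Lefschetz fibration, whose critical points are the fixed points. If $N\cong B^3$ and all isolated fixed points are positive, then $X$ has a genus one SBLF.
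\end{lem}

\begin{proof}
Let $\eta\colon S^3\to S^2$ be the Hopf map. Take a chart $(q,x)\in\R^2\x\R$ on $S^3$ in which $\eta(q,x)=q$, and put $B=\{|q|^2+x^2<1\}$. Identify $N$ with $S^3$ in the first case and with $S^3\setminus B$ in the second. By the disk theorem, we can do this so that the images of the isolated fixed points lie on distinct Hopf circles missing $\overline B$, and so that near each of them $\eta$ is the projection $\C\x\R\to\C$ in the chart above.

Put $f=\eta\circ\pi$. This is a submersion where the action is free, and it equals $zw$ near each isolated fixed point. The vanishing cycle there is an orbit. A Hopf circle missing $\partial N$ and the images of the isolated fixed points has a torus as its preimage, and the orbits are essential in this torus. This settles the first case.

In the second case, $|q|^2+x^2-1$ is a defining function for $\partial N$. After rescaling $u$, we may therefore identify $X$ near any point of the fixed sphere with the hypersurface
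\[
|q|^2-1=|u|^2-x^2, \qquad\text{with } f(q,x,u)=q .
\]
The critical set is the circle $x=u=0$, $|q|=1$, on which $f$ is injective. In the coordinates $(\arg q,\,|q|^2-1)$ on the base, the displayed equation is the model of a fold. For $|q|<1$ the Hopf circle meets $N$ in an arc with both ends on $\partial N$, whose preimage is a sphere. All Lefschetz points are positive and lie on the torus side, so $f$ is a genus one SBLF.
\end{proof}

\begin{cor} \label{definite}
The sphere $S^4$ has a genus one achiral Lefschetz fibration with two critical points. For every $b\ge0$, the manifold $S^4\# b\CPb$ has a genus one SBLF.
\end{cor}

\begin{proof}
The action $(\lambda z,\lambda^{-1}w,s)$ on $S^4\subset\C^2\x\R$ has orbit space $S^3$ and two fixed points, which gives the first claim.

For the second, let the circle act on $S^4\subset\R^3\x\C$ by rotating $\C$, and on $\CPb$ by $[z_0:z_1:\lambda z_2]$. Both actions are free away from the fixed points, fix one $2$-sphere, and have orbit space $B^3$. The only isolated fixed point is $[0:0:1]$. It is positive in $\CPb$, as the chart $(z,w)=(\overline{z_0/z_2},\,z_1/z_2)$ shows. Equivariant connected sums at points of the fixed spheres induce boundary connected sums of the orbit spaces. So $S^4\# b\CPb$ has an action with orbit space $B^3$ and $b$ positive isolated fixed points.
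\end{proof}

The existence of these fibrations is known from \cite{M, ADK}; Lemma~\ref{circle} produces them all by one formula. The last construction is a base change. The branched cover of $S^4$ that appears in it is well known, and we include its calculation.

\begin{prop} \label{basechange}
For every $r\ge1$, the manifold $\# r(S^2\x S^2)$ has a genus one SBLF.
\end{prop}

\begin{proof}
Let $p\colon S^2\x S^2\to S^2=\C\cup\{\infty\}$ be a projection. Perform a birth in a small round ball $U$ centered on $p^{-1}(0)$. This gives a map $f$ whose round image is a circle centered at $0$, with torus fibers inside and sphere fibers outside. Put
\[
X_r=\{(x,\zeta)\in (S^2\x S^2)\x S^2 : f(x)=\zeta^r\},\qquad f_r(x,\zeta)=\zeta .
\]
Since $0$ and $\infty$ are regular values of $f$, the space $X_r$ is a smooth manifold, and $f_r$ has the same fibers and local models as $f$. Its round image is the preimage under $\zeta\mapsto\zeta^r$ of a circle winding once around $0$, so it is a single embedded circle. Unsinking its $2r$ cusps gives a genus one SBLF on $X_r$.

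It remains to identify $X_r$, which is an $r$-fold cyclic cover of $S^2\x S^2$ branched along $f^{-1}(0)\cup f^{-1}(\infty)$. With $p$ in place of $f$, this cover is $S^2\x S^2$, and $U$ lifts to a ball. The birth changes nothing outside $U$, and inside $U$ it adds a trivial handle to the branch locus. Hence $X_r\cong(S^2\x S^2)\# Y_r$, where $Y_r$ is the $r$-fold cyclic cover of $S^4$ branched along the unknotted torus.

Write $S^4=\partial(B^3\x D^2)$. The unknotted torus is $O\x\partial D^2$, for an unknot $O$ in the interior of $B^3$. So $Y_r=\partial(N_r\x D^2)$, where $N_r$ is the $r$-fold cyclic cover of $B^3$ branched along $O$. This $N_r$ is $S^3$ minus $r$ open balls, that is, the boundary connected sum of $r-1$ copies of $S^2\x I$. Therefore $N_r\x D^2\cong\natural(r-1)(S^2\x D^3)$, and $Y_r\cong\#(r-1)(S^2\x S^2)$.
\end{proof}

\section{Standard and exotic simply-connected $4$-manifolds} \label{Exotic}

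\begin{thm}[Baykur] \label{standard}
The following hold.
\begin{enumerate}
\item $g(X)=0$ if and only if $X$ is $S^2\x S^2$ or $\CP\#\CPb$.
\item $g(X)=1$ if $X$ is $S^4$, $\K$, $\# r(S^2\x S^2)$ with $r\ge2$, or $a\CP\# b\CPb$ with $a\ge0$, $b\ge1$ and $(a,b)\ne(1,1)$.
\item $g(X)=2$ if $X$ is $\Kb$ or $\# m\CP$ with $m\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A sphere contains no essential curve, so a genus zero SBLF has no critical points. It is thus one of the two $S^2$-bundles over $S^2$, and conversely these bundles are genus zero SBLFs.

(2) No manifold on the list has an indefinite intersection form of rank two, so by (1) it suffices to find genus one SBLFs. On $\K$ take an elliptic fibration. Proposition~\ref{basechange} covers $\# r(S^2\x S^2)$, and Corollary~\ref{definite} covers $S^4$ and the case $a=0$. If $a\ge1$, apply Lemma~\ref{achiral} to the $S^2$-bundle on $\CP\#\CPb$, adding $a-1$ copies of $\CP$ and $b-1$ copies of $\CPb$.

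(3) The elliptic fibration on $\K$ is a genus one achiral Lefschetz fibration on $\Kb$, and Corollary~\ref{definite} provides one on $S^4$. Both have critical points. Lemma~\ref{achiral} then gives genus two SBLFs on $\Kb$ and on $S^4\# m\CP$.

Both manifolds have positive signature. So neither has an SBLF of genus zero, or one of genus one without folds. By Proposition~\ref{sphere}, a genus one SBLF with folds would give a homologically essential embedded sphere of square zero. There is none in $\# m\CP$, because its intersection form is definite. There is none in $\Kb$, because it would also be such a sphere in $\K$, contradicting \eqref{adj}.
\end{proof}

The same sphere gives \cite[Corollary 20]{B}, whose original proof uses the classification in \cite{BK}.

\begin{cor} \label{SW}
Let $X$ be simply-connected, with $b^+(X)>1$ and a non-zero Seiberg--Witten invariant. Then $g(X)\ge2$, unless $X$ is some $E(n)$.
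\end{cor}

\begin{proof}
Genus zero forces $b^+=1$. Genus one with folds is excluded by Proposition~\ref{sphere} and \eqref{adj}. Genus one without folds gives $E(n)$.
\end{proof}

\begin{thm}[Baykur] \label{exotic}
Let $\alpha$ be the class of an elliptic fiber in $\K$. There are pairs $(X_n,\alpha_n)$, $n\ge1$, each homeomorphic to $(\K,\alpha)$, such that the $X_n$ are pairwise non-diffeomorphic and $g(X_n,\alpha_n)\ge n+1$. The family can be chosen so that every $X_n$ is symplectic, or so that none is.
\end{thm}

\begin{proof}
Fix $d\in\{1,2\}$, and let $X_n=X_P$ for $P(t)=dt^n+(1-2d)+dt^{-n}$. For $d=1$ we can take every $X_n$ symplectic, and for $d=2$ none is. The non-zero basic classes of $X_n$ are $\pm2n\tau$, of divisibility $2n$. Since the signature is non-zero, any diffeomorphism between these manifolds preserves orientation, and hence basic classes. So the $X_n$ are pairwise non-diffeomorphic.

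The intersection form is even and unimodular, and $\tau$ is primitive. Choose $\beta$ with $\beta\cdot\tau=1$ and put $\alpha_n=\beta-\frac12(\beta\cdot\beta)\tau$. Then $\alpha_n^2=0$ and $\alpha_n\cdot\tau=1$, so $\alpha_n,\tau$ is a standard basis of a hyperbolic summand. In the same way the primitive class $\alpha$ extends to a standard basis of a hyperbolic summand of $H_2(\K;\Z)$. The two orthogonal complements are even, unimodular and indefinite, with equal rank and signature, and so are isomorphic. Thus some isometry $H_2(\K;\Z)\to H_2(X_n;\Z)$ takes $\alpha$ to $\alpha_n$. By Freedman \cite{F}, every isometry between the forms of smooth closed simply-connected $4$-manifolds is induced by a homeomorphism.

Finally, a genus $h$ SBLF with fiber class $\alpha_n$ has a connected regular fiber of genus $h$. By \eqref{adj}, $2h-2\ge|2n\tau\cdot\alpha_n|=2n$.
\end{proof}

\begin{rk} \rm
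Knot surgery and the last step above are also used in \cite{B}. There, however, $\alpha_n$ is obtained by constructing a broken fibration on $X_n$. That construction gives the exact value of $g(X_n,\alpha_n)$ for the symplectic examples of \cite{B}, but the theorem does not need it.
\end{rk}

\section{A related question} \label{Questions}

Inequality \eqref{adj} gives no growing bound for classes orthogonal to $\tau$. For the manifolds themselves, as opposed to the pairs, our arguments yield only $g(X_n)\ge2>g(\K)$, by Corollary~\ref{SW}.

\begin{problem} \rm
Is $g(X_n)$ unbounded as $n\to\infty$?
\end{problem}

\end{document}
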